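\documentclass[12pt]{article}
\usepackage{a4,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\bn}{\mathbf n}

\begin{document}

\title{Weighted zero-sum subsequences of short prescribed length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a finite abelian group of exponent $n$, let $A\subseteq\Z$ be non-empty, and let $D_A(G)$ be the Davenport constant with weight $A$. Let $E_{A,m}(G)$ be the least length that forces an $A$-weighted zero-sum subsequence of $m$ terms. Yuan and Zeng, and then Grynkiewicz, Marchan and Ordaz, obtained the formula $E_{A,m}(G)=D_A(G)+m-1$ at lengths $m\ge|G|$. The formula requires that some $m$ weights add up to $0$ modulo $n$. Let $\delta$ and $c$ be the period and the conductor of the set of such $m$. We prove the formula for all multiples $m$ of $\delta$ with $m\ge C(c\delta+\delta^3)\log^6|G|$, where $C$ is an absolute constant. When $\delta=1$ we prove it for all $m$ beyond $c(\log|G|)^{1+o(1)}$, and the exponent $1$ cannot be lowered. For every weight set of bounded period, this locates the point where the formula starts to hold up to a power of $\log|G|$.
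\end{abstract}

\section{Introduction}

Let $G$ be a non-trivial finite abelian group of exponent $n$. The Davenport constant $D(G)$ is the least length that forces a sequence over $G$ to have a non-empty zero-sum subsequence, and $E(G)$ is the least length that forces one with exactly $|G|$ terms. Gao \cite{Gao} proved that $E(G)=D(G)+|G|-1$.

Let $A$ be a non-empty set of integers. A sequence $x_1\cdots x_k$ is an \emph{$A$-weighted zero-sum sequence} if $a_1x_1+\cdots+a_kx_k=0$ for some $a_i\in A$. Following \cite{AR,AC}, let $D_A(G)$ be the least length that forces a non-empty subsequence of this kind. Let $E_{A,m}(G)$ be the least length, possibly infinite, that forces one with exactly $m$ terms. Appending $m-1$ zeros to an extremal sequence for $D_A(G)$ gives $E_{A,m}(G)\ge D_A(G)+m-1$. We ask for which $m$ we have
\begin{equation}\label{main}
E_{A,m}(G)=D_A(G)+m-1.
\end{equation}
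Yuan and Zeng \cite{YZ} proved the following result for cyclic $G$ and $m=|G|$. The general case is due to Grynkiewicz, Marchan and Ordaz \cite{GMO}; see \cite{ZY} for weights that are homomorphisms.

\begin{theorem}\label{known}
If $m\ge|G|$ and $n\mid m$, then \eqref{main} holds.
\end{theorem}

Lengths below $|G|$ have been studied for particular weights and groups. For $A=\{1\}$, Gao, Han, Peng and Sun \cite{GHPS} conjectured \eqref{main} for all multiples $m\ge D(G)$ of $n$, and proved it when $n$ is large compared with $|G|/n$. Adhikari, Grynkiewicz and Sun \cite{AGS} bounded $E_{A,n}(G)$ for certain weights on $p$-groups. For $A=\{\pm1\}$, even $n$ and fixed rank, they determined it up to $O(\log\log|G|)$.

There is an obvious obstruction to \eqref{main}. Put
$$\Lambda=\{k\ge1:\ a_1+\cdots+a_k\equiv0 \pmod n\ \text{ for some }a_i\in A\}.$$
If $m\notin\Lambda$, then repeating an element of order $n$ shows that $E_{A,m}(G)=\infty$. The set $\Lambda$ contains $n$ and is closed under addition. Its \emph{period} is $\delta=\gcd\Lambda$. Its \emph{conductor} $c$ is the least positive multiple of $\delta$ such that $c,c+\delta,c+2\delta,\dots$ all lie in $\Lambda$. Similarly, let $\ell_A(G)$ be the least positive multiple $\ell$ of $\delta$ such that \eqref{main} holds for $m=\ell,\ell+\delta,\ell+2\delta,\dots$. Then $\ell_A(G)\ge c$.

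We show that $\ell_A(G)$ is governed by $c$, and that the order of $G$ enters only through its logarithm. Logarithms are to base $2$, the letter $C$ denotes a sufficiently large absolute constant, and
$$L=\lceil\log|G|\rceil+1 .$$

\begin{theorem}\label{aper}
If $\delta=1$, then \eqref{main} holds for every $m\ge C\,cL\log^2L$.
\end{theorem}

We have $\delta=1$ if $A$ contains two consecutive integers, or if $n$ is prime and $A$ meets two residue classes modulo $n$. For example, $A=\{-1,1,2\}$ has $c\le2$. For this set and large $n$, formula \eqref{main} holds in $\Z/n\Z$ at every length beyond $O(\log n\,(\log\log n)^2)$.

The next two theorems apply to all weight sets.

\begin{theorem}\label{general}
Let $e\mid f$ be positive integers such that $f,f+e,f+2e,\dots$ all lie in $\Lambda$. Then \eqref{main} holds for every multiple $m$ of $e$ with $m\ge C(ef+e^3)L^6$.
\end{theorem}

\begin{theorem}\label{large}
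Formula \eqref{main} holds for every multiple $m$ of $\delta$ with $m\ge C(\delta+n/\delta)L^3\log L$.
\end{theorem}

Taking $(e,f)=(\delta,c)$ in Theorem \ref{general}, we obtain for all $G$ and $A$
$$c\ \le\ \ell_A(G)\ \le\ C\min\big\{(c\delta+\delta^3)L^6,\ (\delta+n/\delta)L^3\log L\big\}.$$
Since $\delta\le c$, we always have $\ell_A(G)=O(c^3L^6)$. Moreover, $\ell_A(G)$ is within a power of $L$ of $c$ whenever $\delta\le L^{O(1)}$ or $\delta\ge\sqrt n$. One may also take $e=f$ to be any element of $\Lambda$. Thus, if $A$ contains a pair $\pm a$, then \eqref{main} holds for all even $m\ge CL^6$, whatever the other weights are.

Our last theorem shows that the factor $L$ in Theorem \ref{aper} is needed. It also shows that Theorem \ref{general} is optimal up to a power of $L$ whenever $f\ge e^2$.

\begin{theorem}\label{lower}
{\rm(i)} Let $c$ be even and sufficiently large, and let $p>c^2$ be prime. For $G=\Z/p\Z$, the set $A=\{-1,1,c\}$ has period $1$ and conductor $c$, and $\ell_A(G)\ge c\log p/(5\log c)$.

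{\rm(ii)} Let $e\mid f$, with $f$ sufficiently large. There are a group $G$ of prime order and a set $A$ satisfying the hypothesis of Theorem \ref{general} for which \eqref{main} fails at some multiple $m\ge ef/(3L^2)$ of $e$.
\end{theorem}

We do not know whether $\ell_A(G)=O(cL)$ for all $G$ and $A$. Theorem \ref{aper} misses this bound by a factor $\log^2L$, and for general $\delta$ we lose powers of $\delta$ and $L$. Because of the logarithmic factors, Theorem \ref{known} can still be the better result when $c$ is close to $|G|$.

The proofs use absorption, in the sense of \cite{RRS}. We set aside a small flexible part of the sequence and extract weighted zero sums greedily from the rest, as in \cite{Gao,YZ,GMO}. The flexible part is then used to make the number of unused terms exactly $D_A(G)-1$.

We close this section with some notation. All implied constants are absolute, and $d=D_A(G)-1$. Given a sequence $S=x_1\cdots x_t$, we work with sets of indices. For such a set $Z$, put $\sigma(Z)=\sum_{i\in Z}x_i$, and call $Z$ \emph{null} if $\sum_{i\in Z}a_ix_i=0$ for some $a_i\in A$. The empty set is null, and so is a disjoint union of null sets. Giving each set a single weight shows that
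\begin{equation}\label{equal}
\text{a union of $k$ disjoint sets with equal sums is null if } k\in\Lambda.
\end{equation}
To prove \eqref{main}, we take $t=m+d$ and find a null set that omits exactly $d$ indices.

The \emph{hull} of a non-empty subset of an abelian group is the smallest coset containing it. If $H$ has invariant factors $n_1\mid\cdots\mid n_r$, put $d^*(H)=\sum(n_j-1)$. Taking $n_j-1$ copies of the $j$th basis element gives a zero-sum free sequence of length $d^*(H)$ over $H$.

\section{Lemmas}

For a family $\F$ of sets, let $\F_K$ consist of the members containing $K$. A non-empty family is \emph{$q$-spread} if $|\F_K|\le q^{|K|}|\F|$ for all $K$. A \emph{$\theta$-random} subset contains each element independently with probability $\theta$. We need the spread lemma of Alweiss, Lovett, Wu and Zhang \cite{ALWZ}, as sharpened in \cite{FKNP,Rao}. The form below follows from the main theorem of \cite{Bell} with $\epsilon=1/10$, since $48\log(80L)\le400\log L$.

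\medskip\noindent
{\bf Theorem ALWZ} {\it Let $\F$ be a $q$-spread family of subsets of a finite set $I$, each of size at most $8L$. If $400q\log L\le\theta\le1$, then a $\theta$-random subset of $I$ contains a member of $\F$ with probability at least $9/10$.}
\medskip

The use of sunflowers to find disjoint sets with equal sums goes back to Erd\H os and S\'ark\"ozy \cite{ES}. We need a family whose spread is optimal up to a constant factor.

\begin{lemma}\label{mode}
Let $I$ be a set of at least $16L$ indices, and put $q=8L/|I|$. There is a $q$-spread family $\F$ of subsets of $I$, all with the same sum and the same size $b$, where $2L<b\le8L$.
\end{lemma}

\begin{proof}
Let $\F(b,y)$ be the family of $b$-subsets of $I$ with sum $y$. Choose $(b,y)$ to maximize $q^b|\F(b,y)|$, and put $\F=\F(b,y)$. Deleting $K$ embeds $\F_K$ in $\F(b-|K|,y-\sigma(K))$, so $\F$ is $q$-spread by maximality. Summing over one-element sets $K$ gives $b\le q|I|=8L$.

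Put $u_i=q^i\binom{|I|}{i}$. The maximum is at least $u_{4L}/|G|$. For $1\le i\le4L$ we have $u_i/u_{i-1}\ge2-q\ge3/2$. So $b\le2L$ would give $q^b|\F|\le u_b\le(4/9)^Lu_{4L}<u_{4L}/|G|$, which is impossible.
\end{proof}

\begin{lemma}\label{blocks}
Put $T(r)=\lceil6400\,rL\log L\rceil$. Any set of $T(r)$ indices contains $r$ disjoint sets with the same sum and the same size $b$, where $2L<b\le8L$. If $r\in\Lambda$, their union is a non-empty null set of size divisible by $r$, and hence $d<T(r)$.
\end{lemma}

\begin{proof}
Take $\F$ from Lemma \ref{mode}, and colour the indices independently and uniformly with $2r$ colours. By Theorem ALWZ, the expected number of colour classes containing a member of $\F$ exceeds $r$. The last assertion follows from \eqref{equal}.
\end{proof}

\begin{lemma}\label{switch}
There is an absolute constant $C_1$ with the following property. If $\delta=1$ and $1\le s\le L$, then any set $I$ of at least $C_1cL\log L$ indices contains sets $X\subseteq U$ such that $s\le|X|<2s$ and both $U$ and $U\setminus X$ are null.
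\end{lemma}

\begin{proof}
Take $\F,b,q$ from Lemma \ref{mode}, and let $y$ be the common sum. Put $\theta=1/(4c+2)$. For large $C_1$ we have $400\cdot17q\log L\le\theta$. Let $W$ be a $\theta$-random subset of $I$.

Call $Y\subseteq I$ \emph{blocking} if, with probability more than $1/4$, the set $W\setminus Y$ contains no member of $\F$. Supersets of blocking sets are blocking. If $Y$ is $\frac12$-random and independent of $W$, then $W\setminus Y$ is $\frac\theta2$-random. By Theorem ALWZ and Markov's inequality, $Y$ is blocking with probability at most $4/10$. If at least half of the members of $\F$ were blocking, they would form a $2q$-spread family, and $Y$ would contain one with probability at least $9/10$. Hence the non-blocking members form a family $\F'$ with $|\F'|\ge|\F|/2$. In particular, $|\F'_K|\le2q^{|K|}|\F'|$ for all $K$.

Since $b-s>L$, averaging gives an $s$-set $X_0$ with
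$$|\F'_{X_0}|\ge|\F'|\binom bs\Big/\binom{|I|}s\ge(q/8)^s|\F'|.$$
Choose a maximal $X\supseteq X_0$ with $|\F'_X|\ge(17q)^{|X|-s}|\F'_{X_0}|$. Then
$$\mathcal Q=\{Z\setminus X:\ Z\in\F'_X\}$$
is $17q$-spread. Comparing the two bounds for $|\F'_X|$ gives $17^{|X|-s}\le2\cdot8^s<17^s$, so $|X|<2s$. Also $X$ lies in a member of $\F'$, so it is not blocking.

Thus $W\setminus X$ contains both a member of $\F$ and a member of $\mathcal Q$ with probability at least $1-\frac14-\frac1{10}>\frac12$. In some colouring of $I$ with $4c+2$ colours, at least $2c+1$ classes have this property. We obtain disjoint sets $P_1,\dots,P_c\in\F$ and $Q_0,\dots,Q_c\in\mathcal Q$, all avoiding $X$. Let $U$ be their union together with $X$.

The set $U\setminus X$ consists of $c$ sets with sum $y$ and $c+1$ sets with sum $y-\sigma(X)$. After joining $X$ to $Q_0$, the set $U$ consists of $c+1$ sets with sum $y$ and $c$ sets with sum $y-\sigma(X)$. Since $c,c+1\in\Lambda$, both sets are null by \eqref{equal}.
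\end{proof}

\begin{lemma}\label{reservoir}
Let $h,r\ge1$. In any set $I$ of $64L(h+8L^2r)$ indices one can find a set $P$ of size $h$ and, for some $1\le k\le L$, a further $r$ sets of each of $k$ types, called \emph{blocks}, such that:
\begin{itemize}
\item[\rm(i)] $P$ and all the blocks are pairwise disjoint;
\item[\rm(ii)] the blocks of type $j$ have a common sum $y_j$ and a common size $b_j\in[1,8L]$;
\item[\rm(iii)] each $x_i$ with $i\in P$ equals $\sum_j\varepsilon_jy_j$ for some $\varepsilon_j\in\{0,\pm1\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $\F,b,q$ from Lemma \ref{mode}, and let $y_1$ be the common sum. The numbers $|\F_{\{i\}}|$ are at most $q|\F|$, and their total is $b|\F|>q|I||\F|/4$. So at least $|I|/8$ of them are at least $q|\F|/8$. Let $P$ consist of $h$ such indices.

For $i\in P$, the sets $Z\setminus\{i\}$ with $Z\in\F_{\{i\}}$ have sum $y_1-x_i$ and size $b-1$. Any given index lies in at most a fraction $8q$ of them, and the same is true of $\F$. Each of these families therefore has a member avoiding any prescribed set of fewer than $1/(8q)=h+8L^2r$ indices.

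Let $\{y_2,\dots,y_k\}$ be a maximal subset of $\{y_1-x_i:i\in P\}$ whose subset sums are distinct. Then $2^{k-1}\le|G|$, so $k\le L$. By maximality, every $y_1-x_i$ is a combination of $y_2,\dots,y_k$ with coefficients in $\{0,\pm1\}$, which gives (iii). Now choose the $kr$ blocks one at a time, avoiding $P$ and all earlier blocks.
\end{proof}

\begin{lemma}\label{hull}
Let $\Gamma$ be an abelian group of order at most $2^{h-1}$, and let $\gamma:P\to\Gamma$ be a map with $|P|\ge h^2u$. Then $P$ has $u$ disjoint non-empty subsets, each of size at most $h$, whose images have the same hull.
\end{lemma}

\begin{proof}
A strictly increasing chain of cosets in $\Gamma$ has at most $h$ terms. So any non-empty subset of $P$ has a subset of size at most $h$ whose image has the same hull. Remove such a subset from what remains of $P$, and do this $hu$ times. The resulting hulls are nested, so one of them occurs at least $u$ times.
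\end{proof}

For equal summands, the next lemma is due to Klopsch and Lev \cite{KL}. Our proof compares sumsets with balls in a grid, in the spirit of the isoperimetric inequality of Bollob\'as and Leader \cite{BL}. Claim 1(b) below is a discrete form of a familiar property of the dispersive order \cite{LT}.

\begin{lemma}\label{rainbow}
Let $H$ be a finite subgroup of an abelian group, and let $X_1,\dots,X_s$ be sets whose hulls are cosets of $H$. If $s\ge d^*(H)$, then $X_1+\cdots+X_s$ is a full coset of $H$.
\end{lemma}

\begin{proof}
For a list $\bn=(n_1,\dots,n_r)$ of positive integers, let $W_\bn(i)$ be the coefficient of $z^i$ in $\prod_j(1+z+\cdots+z^{n_j-1})$. This sequence is log-concave with no internal zeros, since that property is preserved by convolution. Put
$$F_\bn(x)=\int_{-\infty}^xW_\bn(\lfloor\tau\rfloor)\,d\tau .$$
This function vanishes for $x\le0$, has $F_\bn(1)=1$, and increases strictly until it reaches its final value $\prod n_j$ at $x=1+\sum(n_j-1)$. It is unchanged if we permute $\bn$ or insert entries equal to $1$. Also
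$$F_{(\bn,k)}(x)=\sum_{j=0}^{k-1}F_\bn(x-j).$$
For two lists with the same product, write $\bn'\succeq\bn$ if
$$x>0,\quad F_{\bn'}(x)\ge F_\bn(y)\quad\Longrightarrow\quad F_{\bn'}(x+1)\ge F_\bn(y+1).$$
This relation is transitive, by the intermediate value theorem.

\medskip\noindent
{\bf Claim 1.} (a) If $a'b'=ab$ and $\min\{a',b'\}\ge\min\{a,b\}$, then $(a',b')\succeq(a,b)$. (b) If $\bn'\succeq\bn$, then $(\bn',k)\succeq(\bn,k)$.
\medskip

For (a), let $\psi(v)=i$ when $\binom i2<v\le\binom{i+1}2$. At non-integer points where $0<F_{(a,b)}<ab$, the derivative of $F=F_{(a,b)}$ is $\min\{a,b,\psi(F),\psi(ab-F)\}$. So $F_{(a',b')}$ passes through every range of values at least as fast as $F_{(a,b)}$. This settles the case $y>0$. If $y\le0$, then $F_{(a,b)}(y+1)\le1\le F_{(a',b')}(x+1)$.

For (b), put $\Delta_j=F_{\bn'}(x-j)-F_\bn(y-j)$, and suppose that $x>0$ and $\sum_{j=0}^{k-1}\Delta_j\ge0$. We need $\sum_{j=-1}^{k-2}\Delta_j\ge0$. Call $j$ good if $\Delta_j\ge0$ and $x-j>0$. If $j$ is good, so is $j-1$; if $j$ is not good, then $\Delta_j\le0$. Some $j\in[0,k-1]$ is good, for otherwise all these $\Delta_j$ vanish and $0$ is good. Hence $\Delta_{-1}\ge0$. If $k-1$ is good, all terms of the new sum are non-negative. If not, then $\Delta_{k-1}\le0$, and the new sum is at least the old one. Claim 1 follows.

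\medskip\noindent
{\bf Claim 2.} Let $H$ have invariant factors $\bn$, let $X\ni0$ generate $H$, and let $B\subseteq H$ be non-empty. If $|B|\ge F_\bn(y)$, then $|B+X|\ge F_\bn(y+1)$.
\medskip

We use induction on $|H|$. We may assume that $B\ne H$ and that $X\setminus\{0\}$ is a minimal generating set. Take a non-zero $g\in X$, and put $H'=\langle X\setminus\{g\}\rangle$ and $k=[H:H']>1$. Let $\bn'$ be the list of invariant factors of $H'$, padded with initial ones to length $r$, and put $n_0=1$.

For every integer $v$, the group $vH/vH'$ is cyclic, so the ranks of $vH$ and $vH'$ differ by $0$ or $1$. Taking $v=n_i$ and $v=n_i'$ gives $n_{i-1}\mid n'_i\mid n_i$. Hence $k_i=\prod_{j\le i}n_j/n'_j$ satisfies $k_i\le n_i$, with $k_0=1$ and $k_r=k$. Claim 1(a) gives $(n_i',k_i)\succeq(n_i,k_{i-1})$. Using this for $i=r,\dots,1$, together with Claim 1(b), we get $(\bn',k)\succeq\bn$. Choose $x>0$ with $F_{(\bn',k)}(x)=|B|$. It now suffices to prove
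\begin{equation}\label{grow}
|B+X|\ge F_{(\bn',k)}(x+1).
\end{equation}

Write $F=F_{\bn'}$, $W=W_{\bn'}$, $w(\tau)=W(\lfloor\tau\rfloor)$ and $\phi(\tau)=F(\lfloor\tau\rfloor)$. Then $F(\rho)=\int_\rho^{\rho+1}\phi$. For $j\in\Z/k\Z$, choose $\rho_j$ with $F(\rho_j)=|B\cap(jg+H')|$, taking $\rho_j=-1$ if this intersection is empty. Put $\rho_j'=\max\{\rho_j+1,\rho_{j-1}\}$. By induction, and since $g\in X$, the set $B+X$ has at least $F(\rho_j')$ elements in $jg+H'$. Thus
$$|B+X|-|B|\ge\int w\mu,\qquad\text{where }\ \mu=\sum_j1_{[\rho_j,\rho_j')}.$$
Going round the cycle shows that $\mu\ge1$ on $[\min\rho_j,\max\rho_j+1)$, and $\mu=0$ elsewhere.

The function $\mu_0=\sum_j1_{[\rho_j,\rho_j+1)}$ satisfies $\mu_0\le\mu$, $\int\mu_0=k$ and $\int\phi\mu_0=|B|$. Consider the restrictions $\mu_1$ of $\mu$ to subintervals $[\alpha,\beta)$ of its support with $\int\mu_1=k$. Since $\phi$ is non-decreasing, the leftmost has $\int\phi\mu_1\le|B|$ and the rightmost has $\int\phi\mu_1\ge|B|$. By continuity we can fix one with $\int\phi\mu_1=|B|$. The function $\nu=1_{[x-k+1,x+1)}$ also has $\int\nu=k$ and $\int\phi\nu=|B|$. Moreover, $\mu_1-\nu$ is non-negative on $[\alpha,\beta)$ and non-positive elsewhere.

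The points $(F(i),W(i))$, $i\in\Z$, lie in order on the boundary of a convex polygon. Indeed, after the vertical side from $(0,0)$ to $(0,1)$, the slopes $W(i+1)/W(i)-1$ are non-increasing. Let $\lambda$ be the affine function whose graph joins the points with $i=\lfloor\alpha\rfloor$ and $i=\lfloor\beta\rfloor$. If these points have the same abscissa, it equals $|B|/k\in(0,|H'|)$; they then coincide, and we take a supporting line there. In either case, $w-\lambda\circ\phi$ is non-negative on $[\alpha,\beta)$ and non-positive elsewhere. Therefore
$$\int w(\mu_1-\nu)\ge\int(\lambda\circ\phi)(\mu_1-\nu)=0.$$
So $\int w\mu\ge\int w\nu=F_{(\bn',k)}(x+1)-|B|$. This proves \eqref{grow} and Claim 2.

Finally, translate each $X_j$ so that it contains $0$. Starting from $B=\{0\}$ and applying Claim 2 repeatedly, we get $|X_1+\cdots+X_s|\ge F_\bn(s+1)=|H|$.
\end{proof}

\begin{lemma}\label{period}
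We have $c\le n$ and $c<\delta+n/\delta$. If $\gcd(A\cup\{n\})=1$, then $\delta=\gcd((A-A)\cup\{n\})$, and $\delta$ is coprime to every element of $A$.
\end{lemma}

\begin{proof}
Dividing $A$ and $n$ by $\gcd(A\cup\{n\})$ does not change $\Lambda$, so assume that this gcd is $1$. Let $a\in A$ and $\delta'=\gcd((A-A)\cup\{n\})$. Then $\gcd(a,\delta')=1$, so $\delta'$ divides every element of $\Lambda$. By Lemma \ref{rainbow}, for $k\ge n/\delta'$ the sums of $k$ weights fill the coset $ka+\delta'\Z/n\Z$. So every multiple of $\delta'$ that is at least $n/\delta'$ lies in $\Lambda$. All the assertions follow.
\end{proof}

\section{Proof of Theorem \ref{aper}}

\begin{proof}
Let $|S|=m+d$. We apply Lemma \ref{switch} in disjoint parts of $S$ to get pairs $X_j\subseteq U_j$. Having chosen $j\ge0$ pairs, put $M_j=1+|X_1|+\cdots+|X_j|$, and choose the next pair with $s=\min\{L,\lceil M_j/2\rceil\}$. Then $s\le|X_{j+1}|\le M_j$. By induction, every integer in $[0,M_j)$ is a sum of some of $|X_1|,\dots,|X_j|$. After $O(\log L)$ steps we have $M_j\ge8L$, and we stop.

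Put $r=c+\lceil d/(2L)\rceil$. Since $d<T(c)$, we have $r=O(c\log L)$. In a further part of $S$, Lemma \ref{blocks} gives disjoint sets $Z_1,\dots,Z_r$ with equal sums and a common size $b\in(2L,8L]$. All these choices need $O(cL\log^2L)$ indices, so they are possible.

From the indices outside the $U_j$ and the $Z_i$, remove non-empty null sets until a set $R$ with $|R|\le d$ remains. Write $d-|R|=zb+z'$ with $z\ge0$ and $0\le z'<b$. Omit $R$, the sets $Z_1,\dots,Z_z$, and some of the sets $X_j$ with total size $z'$. Exactly $d$ indices are omitted.

What remains of each $U_j$ is null. At least $c$ of the $Z_i$ remain, so their union is null by \eqref{equal}. Together with the null sets removed earlier, they form a null set of size $m$.
\end{proof}

\section{Proof of Theorem \ref{general}}

Here we attach individual terms to blocks from Lemma \ref{reservoir}. The unused blocks form a null set if their number, in each type, is a large multiple of $e$. We arrange these congruences by choosing which terms to omit.

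\begin{proof}
If $e>n$, replace $(e,f)$ by $(\delta,c)$. This is allowed because $\delta\mid e$ and $\delta\le c\le n$. So assume $e\le n$. Let $|S|=m+d$, put $T=T(f)$ and $u=9eL$, and let $r$ be the least multiple of $e$ with
\begin{equation}\label{supply}
r\ge(e+1)T+2e^3L^2+fuL^2+f.
\end{equation}
Then $r=O((ef+e^3)L^3)$. Apply Lemma \ref{reservoir} with $h=L^4u$. This needs $O((ef+e^3)L^6)$ indices, which are available.

\medskip\noindent
{\bf Step 1: an auxiliary group.}
For a vector $v\in\Z_{\ge0}^k$, put $y(v)=\sum_jv_jy_j$. Call $v$ null if $v=0$ or $y_1^{v_1}\cdots y_k^{v_k}$ is an $A$-weighted zero-sum sequence. In that case, any choice of $v_j$ blocks of each type $j$ has a null union. Sums of null vectors are null. Say that a set of indices outside the blocks is \emph{absorbed at cost $v$} if it becomes null on adding any $v_j$ blocks of each type $j$. We check in Step 3 that there are enough blocks for all our costs together.

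Let $N\le(\Z/e\Z)^k$ be generated by the null vectors with entries at most $e^2L$, and put $\Gamma=(\Z/e\Z)^k/N$. Every subgroup of a quotient of $(\Z/e\Z)^k$ has $d^*<eL$. So Lemma \ref{rainbow} shows that
\begin{equation}\label{lift}
\text{each element of $N$ is represented by a null vector with entries}\le e^3L^2.
\end{equation}

For $i\in P$, Lemma \ref{reservoir}(iii) gives
$$x_i+\sum_{\varepsilon_j=-1}y_j=\sum_{\varepsilon_j=1}y_j.$$
Realize the left side once, using $i$ and blocks, and the right side $f-1$ times, using blocks. By \eqref{equal}, the set $\{i\}$ is absorbed at a cost whose entries are at most $f$. Let $\gamma(i)\in\Gamma$ be the class of this cost.

We have $|\Gamma|\le n^L\le2^{L^2-1}$. Lemma \ref{hull} gives disjoint sets $X_1,\dots,X_u\subseteq P$, each of size at most $L^2$, such that all the $\gamma(X_j)$ have the same hull $\gamma_0+H$. Put $X=\bigcup X_j$ and $d_H=d^*(H)<eL$.

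Choose vectors $w_0,w_1,\dots,w_{d_H}$ with entries in $[0,e-1]$, where $w_0$ represents $\gamma_0$ and the others represent a zero-sum free sequence over $H$.

\medskip\noindent
{\bf Claim.} The sequence $y(w_1)\cdots y(w_{d_H})$ over $G$ has no non-empty $A$-weighted zero-sum subsequence. In particular, $d_H\le d$.
\medskip

Indeed, for such a subsequence the sum of the corresponding $w_j$ would be a null vector with entries at most $e^2L$. Its class in $\Gamma$ would be zero, contrary to the choice of the $w_j$.

\medskip\noindent
{\bf Step 2: the greedy part.}
Let $R$ be the set of all indices outside $X$ and the blocks. By Lemma \ref{blocks}, we can remove null sets of size divisible by $e$ from $R$ until $|R|<T$.

Next, as long as $|R|>d-d_H$, do the following. Put $z=\min\{|R|,d+1\}$. Form a sequence of length $d+1$ from $z$ terms $x_i+y(w_0)$ with distinct $i\in R$, and the terms $y(w_j)$ with $1\le j\le d+1-z$. Note that $d+1-z\le d_H$. This sequence has a non-empty $A$-weighted zero-sum subsequence. By the Claim, it involves a non-empty set $R'\subseteq R$. Thus $R'$ is absorbed at a cost equal to $|R'|w_0$ plus a sum of distinct $w_j$ with $j\ge1$. Remove $R'$ from $R$.

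Let $R_1$ be the union of the sets $R'$. The vectors $w_j$ with $j\ge1$ occur only when $d-d_H<|R|\le d$, hence in at most $d_H$ rounds. So $R_1$ is absorbed at a cost whose entries are at most $eT+e^3L^2$ and whose class lies in $|R_1|\gamma_0+H$. The remaining set $R$ satisfies $d-|R|\ge d_H$.

\medskip\noindent
{\bf Step 3: the omitted terms.}
Write
$$d-|R|=s+z'eb_1,\qquad z'\ge0,\qquad d_H\le s<d_H+eb_1\le u.$$
We omit $R$, a collection of $z'e$ blocks of type $1$, and a set $J$ containing one index from each of $X_1,\dots,X_s$. This omits exactly $d$ indices. The number of omitted blocks is at most $d<T$.

We keep $m$ indices, and $e\mid m$. The null sets removed at the start of Step 2 have sizes divisible by $e$, and the number of blocks kept in each type is divisible by $e$. Therefore
$$|R_1|+|X|-s\equiv0\pmod e.$$
Absorb each index of $X\setminus J$ as in Step 1, and let $v$ be the total cost of $R_1\cup(X\setminus J)$. Its class lies in $(|R_1|+|X|-s)\gamma_0+H=H$.

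Since $s\ge d^*(H)$, Lemma \ref{rainbow} shows that $\sum_{i\in J}\gamma(i)$ runs through a full coset of $H$ as $J$ varies. So we can choose $J$ such that the class of $v$ is zero. By \eqref{lift}, there is a null vector $v'\equiv-v\pmod e$ with entries at most $e^3L^2$.

The entries of $v+v'$ are at most $eT+2e^3L^2+fuL^2$. By \eqref{supply}, we can realize $v$ and $v'$ with distinct blocks that are not omitted, and at least $f$ further blocks of each type remain. Their number in each type is a multiple of $e$, so their union is null by \eqref{equal}. The $m$ indices that we keep have now been partitioned into null sets, and the theorem follows.
\end{proof}

\section{Proof of Theorem \ref{large}}

We pass to a coset containing many of the terms, as in \cite{GMO}, and use Lemma \ref{rainbow} in place of addition theorems of Kneser type.

\begin{proof}
Let $q=\gcd(A\cup\{n\})$. Replacing $(G,A)$ by $(qG,A/q)$ changes none of $D_A$, $E_{A,m}$ and $\Lambda$, and there is nothing to prove if $qG$ is trivial. So assume $q=1$. Fix $a\in A$, and let $|S|=m+d$.

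Put $u=nL/\delta$. By Lemmas \ref{blocks} and \ref{period},
$$L^2(u+d)=O\big((\delta+n/\delta)L^3\log L\big).$$
So Lemma \ref{hull} gives disjoint sets of indices $Z_1,\dots,Z_u,X_1,\dots,X_d$ such that the terms indexed by each set have the same hull $g+H_0$. Put
$$K=\delta(\langle g\rangle+H_0),\qquad H=H_0+K,\qquad d_H=d^*(H/K).$$
By Lemma \ref{period}, the hull of $\sum_{i\in Z_j}Ax_i$ is a coset of $K$. The exponent of $K$ divides $n/\delta$, so $d^*(K)\le u$. By Lemma \ref{rainbow}, the weighted sums using all the indices of $Z=\bigcup Z_j$ fill a coset of $K$.

Since $\delta H\subseteq K$, Lemma \ref{period} also shows that every weight acts on $H/K$ as the same automorphism, namely multiplication by $a$. Choose $h_1,\dots,h_{d_H}\in H$ forming a zero-sum free sequence modulo $K$. This sequence has no non-empty $A$-weighted zero-sum subsequence, so $d_H\le d$.

Let $R$ be the set of indices outside $Z$ and the $X_j$. While $|R|>d-d_H$, the terms $x_i-g$ for $i\in R$, together with $h_1,\dots,h_{d_H}$, have a non-empty $A$-weighted zero-sum subsequence. It involves a non-empty set $R'\subseteq R$. Since $\delta g\in K$, its weights satisfy
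$$\sum_{i\in R'}a_ix_i\in|R'|ag+H.$$
Fix these weights, and remove $R'$ from $R$.

At the end, $s=d-|R|$ lies in $[d_H,d]$. Omit $R$ and one index from each of $X_1,\dots,X_s$, and give weight $a$ to all remaining indices whose weights are not yet fixed. The resulting weighted sum of $m$ terms lies in $mag+H=H$. By Lemma \ref{rainbow}, applied to $H/K$, we can choose the omitted indices so that this sum lies in $K$. Changing the weights on $Z$ then makes it zero.
\end{proof}

\section{Proof of Theorem \ref{lower}}

\begin{proof}
(i) Put $Q=c^2+1$ and $k=\lfloor\log p/\log Q\rfloor\ge1$. Let $S$ consist of $c$ copies of each of $1,Q,\dots,Q^{k-1}$. A weighted sum of a subsequence has the form $\sum s_iQ^i$ with $|s_i|<Q$, and its absolute value is less than $Q^k\le p$. If it vanishes modulo $p$, then every $s_i$ is $0$. A list of at most $c$ weights with sum $0$ cannot contain the weight $c$, so it has even length. Thus $S$ has no $A$-weighted zero-sum subsequence of odd length.

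In particular, $c-1\notin\Lambda$. Since $2,c+1\in\Lambda$, the period is $1$ and the conductor is $c$. Any sequence of more than $\log p$ terms has two different sets of indices with equal sums, so $d\le\log p$. Hence \eqref{main} fails for every odd $m\le kc-\log p$. As $k\ge\log p/(2\log Q)$, the stated bound follows for large $c$.

(ii) Choose a prime $p$ with $5f^5<p<10f^5$, and let $G=\Z/p\Z$. Choose a prime $\kappa\nmid e$ with
$$\frac f{2\log^2f}\le\kappa\le\frac f{\log^2f}.$$
This is possible because the interval contains two primes, and their product exceeds $e$. Put
$$A=\{1,\ 1-\kappa\}\cup\{1-k:\ f\le k<2f,\ e\mid k\}.$$
Then $\Lambda$ contains $\kappa$ and all multiples of $e$ from $f$ on. By Lemma \ref{blocks}, $d<T(\kappa)\le f-2$ for large $f$.

Put $m=(\kappa-1)e$, so that $ef/(3L^2)\le m<f^2$. Let $S$ consist of $m-1$ copies of $1$ and $f-1$ copies of $Q=2f^3$. Then $|S|\ge m+d$. Suppose that $S$ has an $A$-weighted zero-sum subsequence of length $m$. Its weighted sum is $s_1+s_2Q$, where $|s_1|<Q$ and $|s_2|<2f^2$. Since $p>5f^5$, we get $s_1=s_2=0$.

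If a list of weights has sum $0$ in $\Z$, then its length is the sum of $1-a$ over its entries $a$. Let $i$ be the total number of times that $1-\kappa$ is used. Then $i\kappa\equiv m\equiv0\pmod e$ and $i\kappa\le m<e\kappa$, so $i=0$. The number of copies of $Q$ used is therefore $0$ or at least $f$, and so it is $0$. This leaves only $m-1$ terms, a contradiction.
\end{proof}

\end{document}
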